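\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\tco}{\mathcal{T}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Mop}{M_{op}^*}
\newcommand{\bd}{\partial^*\Omega}
\newcommand{\err}{\mathcal{E}}
\newcommand{\osc}{\mathcal{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\pagestyle{plain}
\title{On the exact rate of convergence of accumulated Cohen's class distributions}
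\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accumulated Cohen class distribution of a density operator and a domain in phase space approximates the characteristic function of the domain. Luef and Skrettingland bounded the $L^1$-error by the perimeter, under a moment condition on the operator, and showed that this gives the right order for balls. We find the exact leading term of the error under dilation, for every density operator and every set of finite perimeter. The error has the order of the perimeter if and only if the moment condition holds, and the constant is then given by the marginals of the operator. We also describe the profile of the distribution across the boundary and obtain the best constant in the non-asymptotic bound. For balls we prove, by means of an uncertainty principle for quantiles, that the Gaussian is the only optimal window up to time-frequency shifts. The proofs rest on quantum harmonic analysis and a blow-up at the reduced boundary. They also give two-term eigenvalue asymptotics for all sets of finite perimeter, with no decay assumption on the window.
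\end{abstract}
\maketitle

\section{Introduction}

The accumulated spectrogram of Abreu, Gr\"ochenig and Romero \cite{AGR} estimates the domain of a localization operator from the spectrograms of its leading eigenfunctions. The order of the error was found by Abreu, Pereira and Romero \cite{APR}, and Luef and Skrettingland \cite{LS} carried the theory over to mixed-state localization operators. We show that their estimates can be replaced by asymptotic equalities, valid for all density operators and all sets of finite perimeter.

We use the language of quantum harmonic analysis \cite{Werner,LSconv}. For $z=(x,\omega)\in\Rdd$ let $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ and $\alpha_z(S)=\pi(z)S\pi(z)^*$. Let $S$ be a \emph{density operator} on $L^2(\Rd)$, i.e.\ a positive operator of trace one. By a \emph{domain} we mean any Borel set $\Omega\subset\Rdd$ with $0<|\Omega|<\infty$. The \emph{mixed-state localization operator}
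\[
T_\Omega=\chi_\Omega\star S=\int_\Omega\alpha_z(S)\,dz
\]
has eigenvalues $1\geq\lambda_1^\Omega\geq\lambda_2^\Omega\geq\dots\geq0$ with sum $|\Omega|$ and orthonormal eigenfunctions $h_k^\Omega$. With $Q_S(\psi)(z)=\langle\alpha_z(S)\psi,\psi\rangle$ and $A_\Omega=\lceil|\Omega|\rceil$, the \emph{accumulated Cohen class distribution} is
\[
\rho^S_\Omega=\sum_{k=1}^{A_\Omega}Q_S(h_k^\Omega).
\]
Our results hold for any choice of the eigenfunctions. For $S=\varphi\otimes\varphi$ one recovers Daubechies' localization operator \cite{Daubechies} and the accumulated spectrogram.

Put $\tilde S(z)=\tr(S\alpha_z(S))$, and let $\Mop$ be the set of density operators for which $\|S\|^2_{\Mop}=\int\tilde S(z)|z|\,dz$ is finite. For $S\in\Mop$ and compact $\Omega$ of finite perimeter $|\partial\Omega|$, the proof of \cite[Thm.~6.1]{LS} gives
\begin{equation}\label{eq:old}
\|\rho^S_\Omega-\chi_\Omega\|_{L^1}\leq1+2\|S\|_{\Mop}^2|\partial\Omega|,
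\end{equation}
and \cite[Thm.~1.3]{LS} states that
\begin{equation}\label{eq:oldball}
C_S^1R^{2d-1}\leq\|\rho^S_{B(0,R)}-\chi_{B(0,R)}\|_{L^1}\leq C_S^2R^{2d-1}\qquad\text{for }R>1.
\end{equation}

Finer information is available for the eigenvalues. Oldfield \cite{Oldfield} proved a two-term Szeg\H{o} theorem for Schwartz windows and $C^2$ domains, and Charles and Estienne \cite{CE} proved one for Berezin--Toeplitz operators and smooth domains. For the Gaussian window, Halvdansson \cite{Halvdansson} conjectured that the eigenvalues follow an $\erfc$ profile. Camper and Guan \cite{CG} disproved the conjectured rate, and confirmed the profile for $C^2$ domains and for certain infinite unions of discs. Upper bounds that are uniform in the spectral threshold are given in \cite{MRSV}. For $\rho_\Omega^S$ itself we know of no improvement of \eqref{eq:old} and \eqref{eq:oldball}, apart from explicitly solvable radial examples.

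Our results are stated in terms of the \emph{marginals} of $S$. For $v=(a,b)\in\Rdd$ let $X_v=a\cdot t+\frac{1}{2\pi i}\,b\cdot\nabla$, and let $\mu_v(B)=\tr(S\chi_B(X_v))$ for Borel sets $B\subset\R$. For a unit vector $\nu$ and $0<\lambda<1$ put
\[
G_\nu(t)=\mu_\nu((t,\infty)),\qquad L_\nu(\lambda)=\int_\R\min\big\{(1-\lambda)G_\nu(t),\ \lambda(1-G_\nu(t))\big\}\,dt .
\]
For instance, $2L_\nu(1/2)$ is the mean absolute deviation of $\mu_\nu$ from its median. If $\Omega$ has finite perimeter, then $\bd$ is its reduced boundary, $\sigma$ is the surface measure on $\bd$, and $\nu=\nu(y)$ is the outer normal at $y\in\bd$. The main result is the following.

\begin{restatable}[Exact rate]{thm}{exactrate}\label{thm:rate}
For every density operator $S$ and every domain $\Omega$, the limit
\[
C(S,\Omega)=\lim_{R\to\infty}R^{1-2d}\|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}
\]
exists in $(0,\infty]$. It is finite if and only if $S\in\Mop$ and $\Omega$ has finite perimeter, and then
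\[
C(S,\Omega)=2\max_{0<\lambda<1}\int_{\bd}L_\nu(\lambda)\,d\sigma .
\]
If $\Omega$ has finite perimeter and $S\notin\Mop$, then
\[
\|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^1}=(1+o(1))\int_{R\Omega}\int_{\Rdd\setminus R\Omega}\tilde S(z-z')\,dz'\,dz\qquad\text{as }R\to\infty .
\]
\end{restatable}

We next describe $\rho^S_{R\Omega}$ near the boundary. The solutions of $G_\nu(t)=\lambda$ form a compact interval $[q_\nu^-(\lambda),q_\nu^+(\lambda)]$. Put
\[
b^\pm(\lambda)=\int_{\bd}q_\nu^\pm(\lambda)\,d\sigma .
\]
We shall see that there is exactly one $\lambda_*\in(0,1)$ with $b^-(\lambda_*)\leq0\leq b^+(\lambda_*)$. This \emph{critical level} is the limit of the last eigenvalue that enters $\rho^S_{R\Omega}$, and it need not be $1/2$. We call $\lambda$ \emph{regular} if $b^-(\lambda)=b^+(\lambda)$, and then write $b(\lambda)$ for the common value. All but countably many levels are regular. Every level is regular if the marginals have connected supports. The same holds for every $S$ if $\Omega$ is \emph{circular}, i.e.\ invariant under the rotations $z\mapsto e^{i\theta}z$ of $\Rdd=\mathbb{C}^d$. Balls centred at the origin are circular.

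\begin{restatable}[Boundary profile]{thm}{boundaryprofile}\label{thm:profile}
Let $S$ be a density operator and $\Omega$ a domain of finite perimeter. For every $y\in\bd$ and $z\in\Rdd$, all limit points of $\rho^S_{R\Omega}(Ry+z)$ as $R\to\infty$ lie between the two numbers
\[
1-G_\nu\big(q_\nu^\pm(\lambda_*)-z\cdot\nu\big),\qquad\nu=\nu(y).
\]
Suppose that $\lambda_*$ is regular, so that $q_\nu^-(\lambda_*)=q_\nu^+(\lambda_*)=:q_\nu$ for $\sigma$-almost every $y$. Then for $1\leq p<\infty$
\[
\lim_{R\to\infty}R^{1-2d}\|\rho^S_{R\Omega}-\chi_{R\Omega}\|_{L^p}^p=\int_{\bd}\left(\int_{-\infty}^{q_\nu}(1-G_\nu)^p\,dt+\int_{q_\nu}^\infty G_\nu^p\,dt\right)d\sigma\in(0,\infty].
\]
If in addition $0<\delta<\min\{\lambda_*,1-\lambda_*\}$ and both $\delta$ and $1-\delta$ are regular, then
\[
\lim_{R\to\infty}R^{1-2d}\big|\{|\rho^S_{R\Omega}-\chi_{R\Omega}|>\delta\}\big|=b(\delta)-b(1-\delta).
\]
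\end{restatable}

The factor $2$ in \eqref{eq:old} is easily removed, and theorem \ref{thm:rate} shows that nothing more can be gained. We also find that the weak-type bound \cite[Thm.~1.2]{LS} has a version without the moment condition.

\begin{restatable}[Non-asymptotic bounds]{thm}{nonasymptotic}\label{thm:nonasymp}
Let $\Omega$ be a domain of finite perimeter. If $S\in\Mop$, then
\[
\|\rho^S_\Omega-\chi_\Omega\|_{L^1}\leq1+\|S\|_{\Mop}^2|\partial\Omega| .
\]
In every dimension the last term cannot be multiplied by a constant smaller than one, even for spectrograms and with a larger additive constant. For every density operator $S$ and $\delta>0$ there is a constant $C_{S,\delta}$, independent of $\Omega$, such that
\[
\big|\{|\rho^S_\Omega-\chi_\Omega|>\delta\}\big|\leq C_{S,\delta}(1+|\partial\Omega|).
\]
\end{restatable}

By theorem \ref{thm:rate}, both constants in \eqref{eq:oldball} may asymptotically be replaced by $C(S,B(0,1))$. It remains to ask which $S$ makes this number smallest. Let $S_0=\varphi_0\otimes\varphi_0$, where $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$.

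\begin{restatable}[Optimal window]{thm}{optimalwindow}\label{thm:gauss}
Let $\Omega$ be a circular domain of finite perimeter. Then every density operator $S$ satisfies
\[
C(S,\Omega)\geq\frac{|\partial\Omega|}{\pi\sqrt2},
\]
with equality if and only if $S=\alpha_z(S_0)$ for some $z\in\Rdd$.
\end{restatable}

The Gaussian was recently shown to maximize the concentration of the ambiguity function on centred balls \cite{Nicola}. That result concerns a different functional and is not used here.

The first three theorems rest on two observations. The operator $\chi_H\star S$ of a half-space $H$ is a function of a single $X_\nu$. Moreover, positivity of the convolutions bounds the relevant functions pointwise by $|\chi_\Omega-\chi_\Omega\ast\tilde S|$, and the integral of any function bounded in this way can be computed from its blow-ups at the reduced boundary. No symbolic calculus is needed, which is why we can treat rough sets and arbitrary windows. The same argument extends Oldfield's eigenvalue asymptotics to this generality (theorem \ref{thm:weyl}). Theorem \ref{thm:gauss} needs a different idea: we follow the quantiles of $\mu_\nu$ as $\nu$ rotates, and apply a maximum principle in the variable $\lambda$. The last section contains examples and the questions that we leave open.

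\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a density operator. We write $T_E=\chi_E\star S$ for any Borel set $E\subset\Rdd$.

\subsection{Quantum harmonic analysis}
The following facts can be found in \cite{Werner,LSconv}. Let $V$ belong to the trace class $\tco$, let $B$ be a bounded operator and let $f\in L^\infty(\Rdd)$. The function $B\star\check V(z)=\tr(B\alpha_z(V))$ is continuous, and the weak integral $f\star V=\int f(z)\alpha_z(V)\,dz$ is a bounded operator. Both convolutions preserve positivity, and
\begin{equation}\label{eq:qha}
1\star V=\tr(V)I,\qquad\|f\star V\|\leq\|f\|_{L^\infty}\|V\|_\tco .
\end{equation}
If $B\in\tco$, then $B\star\check V$ is integrable and
\begin{equation}\label{eq:duality}
\tr\big((f\star V)B\big)=\int_{\Rdd}f(z)\,(B\star\check V)(z)\,dz .
\end{equation}
In particular $\int B\star\check S=\tr(B)$ and $0\leq T_E\leq I$. The function $\tilde S=S\star\check S$ is an even probability density, and
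\begin{equation}\label{eq:cov}
T_E\star\check S=\chi_E\ast\tilde S,\qquad\alpha_z(T_E)=T_{E+z}.
\end{equation}

\subsection{The marginals of a density operator}
For $v=(a,b)$, the self-adjoint operator $X_v$ is defined by $e^{2\pi isX_v}=e^{\pi is^2a\cdot b}\pi(-sb,sa)$. It satisfies
\begin{equation}\label{eq:shift}
\pi(z)^*X_v\pi(z)=X_v+v\cdot z .
\end{equation}
Identify $v$ with $a+ib\in\mathbb{C}^d$. For every unitary matrix $M$, the metaplectic representation gives a unitary operator $\mathcal U$ with $\mathcal UX_v\mathcal U^*=X_{Mv}$ for all $v$, see \cite[Ch.~4]{Folland}. Hence $X_\nu$ is unitarily equivalent to multiplication by $t_1$ when $|\nu|=1$, and $\mu_\nu$ has no atoms. The Fourier transform of $\mu_\nu$ depends continuously on $\nu$, so $G_\nu(t)$ is jointly continuous in $(\nu,t)$. By Dini's theorem its limits as $t\to\pm\infty$ are uniform in $\nu$. It follows that $q_\nu^\pm(\lambda)$ are bounded Borel functions of $\nu$ for each $\lambda$. We have
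\[
\{G_\nu>\lambda\}=(-\infty,q_\nu^-(\lambda)),\qquad\{G_\nu\geq\lambda\}=(-\infty,q_\nu^+(\lambda)],
\]
and, as $\epsilon\downarrow0$,
\begin{equation}\label{eq:quantiles}
q^+_\nu(\lambda+\epsilon)<q_\nu^-(\lambda),\qquad q_\nu^\pm(\lambda+\epsilon)\uparrow q_\nu^-(\lambda),\qquad q_\nu^\pm(\lambda-\epsilon)\downarrow q_\nu^+(\lambda).
\end{equation}
The functions $b^\pm$ inherit the relations \eqref{eq:quantiles}. Thus the intervals $[b^-(\lambda),b^+(\lambda)]$ are disjoint, and only countably many levels fail to be regular.

Let $Y_v$ denote a random variable with law $\mu_v$. For $S=S_0$ it is centred and normal with variance $|v|^2/4\pi$. We write $H_\nu=\{z:z\cdot\nu<0\}$.

\begin{lem}\label{lem:marginal}
Let $S'$ be a second density operator, and let $Z$ be a random vector with density $S'\star\check S$. Then $v\cdot Z$ has the law of $Y_v'-Y_v$, where $Y_v'$ belongs to $S'$ and is independent of $Y_v$. Moreover, $T_{H_\nu}=G_\nu(X_\nu)$.
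\end{lem}
\begin{proof}
Let $e_v(z)=e^{2\pi iv\cdot z}$. By \eqref{eq:shift}, $\alpha_z(e^{-2\pi iX_v}S)=e_v(z)e^{-2\pi iX_v}\alpha_z(S)$. Integrating in $z$ and using \eqref{eq:qha} gives $e_v\star S=\tr(Se^{-2\pi iX_v})e^{2\pi iX_v}$. By \eqref{eq:duality},
\[
\E\,e^{2\pi iv\cdot Z}=\tr(S'e^{2\pi iX_v})\,\tr(Se^{-2\pi iX_v}).
\]
Replacing $v$ by $sv$ for $s\in\R$ proves the first claim. It follows that $\tr(S'T_{H_\nu})=\Prob(Y'_\nu<Y_\nu)=\tr(S'G_\nu(X_\nu))$ for every $S'$, which proves the second.
\end{proof}

Let $Z_S$ be a random vector with density $S\star\check S_0$. A difference of two independent random variables is integrable if and only if both are. Hence lemma \ref{lem:marginal} gives
\begin{equation}\label{eq:moments}
S\in\Mop\iff\E|Y_v|<\infty\text{ for all }v\iff\E|Z_S|<\infty .
\end{equation}
In this case $\E Y_v=v\cdot\E Z_S$ and $\E|Y_v|\leq\E|v\cdot Z_S|$. Put
\[
f_\lambda(t)=\min\{(1-\lambda)t,\lambda(1-t)\}=(1-\lambda)t-(t-\lambda)_+\qquad\text{for }t,\lambda\in[0,1].
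\]
For $S\in\Mop$ and any $q$ with $G_\nu(q)=\lambda$, splitting the integral at $q$ gives
\begin{equation}\label{eq:L}
\begin{split}
L_\nu(\lambda)=\int_\R f_\lambda(G_\nu(t))\,dt&=\lambda\,\E(q-Y_\nu)_++(1-\lambda)\,\E(Y_\nu-q)_+\\
&=\E\big(Y_\nu\chi_{\{Y_\nu>q\}}\big)-\lambda\,\E Y_\nu=\int_0^\lambda q_\nu^-(s)\,ds-\lambda\,\E Y_\nu .
\end{split}
\end{equation}

By \eqref{eq:moments}, $\Mop$ contains every density operator of finite rank whose range consists of Schwartz functions. So for every $S$ and $\epsilon>0$ there is $S'\in\Mop$ with $\|S-S'\|_\tco\leq\epsilon$. If primes mark the objects belonging to $S'$, then \eqref{eq:qha} and the min-max principle give
\begin{equation}\label{eq:approx}
|\lambda_k^\Omega-(\lambda_k^\Omega)'|\leq\epsilon\quad\text{for all }k\text{ and }\Omega,\qquad|G_\nu(t)-G_\nu'(t)|\leq\epsilon\quad\text{for all }\nu\text{ and }t.
\end{equation}

\subsection{Rotations}\label{sec:rot}
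Fix a unit vector $\nu$. After a metaplectic conjugation we may assume that $\nu$ is the first basis vector, so that $X_{e^{i\theta}\nu}$ acts only on the variable $t_1$. In the variable $x=2\sqrt\pi\,t_1$,
\[
2\sqrt\pi\,X_{e^{i\theta}\nu}=x\cos\theta-2i\sin\theta\,\partial_x=e^{i\theta\osc}xe^{-i\theta\osc},\qquad\osc=-\partial_x^2+\frac{x^2}{4}-\frac12 .
\]
The Hermite functions $\eta_k$ satisfy $\osc\eta_k=k\eta_k$ and $\int x^2\eta_k^2\,dx=2k+1$. Taking the partial trace over the other variables, we obtain a density operator $S^\nu=\sum_j\psi_j\otimes\psi_j$ on $L^2(\R)$ such that $2\sqrt\pi\,Y_{e^{i\theta}\nu}$ has the density
\begin{equation}\label{eq:p}
p(\theta,x)=\sum_j|e^{-i\theta\osc}\psi_j(x)|^2 .
\end{equation}
The next lemma is a standard consequence of the positivity of $\osc$.

\begin{lem}\label{lem:support}
For almost every $\theta$, the support of $\mu_{e^{i\theta}\nu}$ is $\R$.
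\end{lem}
\begin{proof}
Let $\psi=\sum c_k\eta_k$ be a nonzero $\psi_j$, choose $m$ with $c_m\neq0$, and let $B$ be an open interval with rational endpoints. The continuous function
\[
\theta\mapsto\langle e^{-i\theta\osc}\psi,\chi_B\eta_m\rangle=\sum_{k\geq0}c_k\langle\eta_k,\chi_B\eta_m\rangle e^{-ik\theta}
\]
has a one-sided Fourier series, whose $m$-th coefficient is not zero. It is therefore nonzero almost everywhere \cite[Thm.~17.18]{Rudin}. Hence $\int_Bp(\theta,x)\,dx>0$ for almost every $\theta$.
\end{proof}

If $\Omega$ is circular, then $\sigma$ is rotation invariant and $\nu(e^{i\theta}y)=e^{i\theta}\nu(y)$. By the lemma and Fubini's theorem, every level is then regular.

\subsection{Sets of finite perimeter}
We need two results of De Giorgi, see \cite[Sec.~3.5]{AFP}. If $\Omega$ has finite perimeter, then $\nabla\chi_\Omega=-\nu\,\sigma$, where $\sigma$ is the $(2d-1)$-dimensional Hausdorff measure on $\bd$, and $|\partial\Omega|=\sigma(\bd)$. Secondly, for every $y\in\bd$,
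\begin{equation}\label{eq:degiorgi}
\chi_{R(\Omega-y)}\to\chi_{H_{\nu(y)}}\quad\text{in }L^1_{loc}(\Rdd)\text{ as }R\to\infty .
\end{equation}

\begin{lem}\label{lem:translation}
Let $\Omega$ be a domain of finite perimeter. For every $w\in\Rdd$ and every bounded Borel function $\phi$,
\begin{equation}\label{eq:translation}
\int_{\Rdd}\big(\chi_\Omega(z)-\chi_\Omega(z+w)\big)\phi(z)\,dz=\int_{\bd}\int_0^1(w\cdot\nu(y))\,\phi(y-sw)\,ds\,d\sigma(y).
\end{equation}
Moreover $\int\nu\,d\sigma=0$, and for $w\neq0$ the function $w\cdot\nu$ is negative on a set of positive $\sigma$-measure.
\end{lem}
\begin{proof}
For $\phi\in C_c^1$ the left side is $\int_0^1\int_\Omega w\cdot\nabla\phi(z-sw)\,dz\,ds$, and \eqref{eq:translation} is the Gauss--Green formula. Both sides are integrals of $\phi$ against finite signed measures, so the identity extends to bounded Borel functions. Taking $\phi=1$ gives $\int\nu\,d\sigma=0$. If $w\cdot\nu\geq0$ almost everywhere, it follows that $w\cdot\nu=0$ almost everywhere. By \eqref{eq:translation}, $\chi_\Omega$ is then invariant under translation by $w$, which forces $w=0$.
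\end{proof}

In particular, the normals at any set of full $\sigma$-measure span $\Rdd$, and $w\mapsto\int|w\cdot\nu|\,d\sigma$ is a norm.

\section{Mixed-state localization operators near the boundary}\label{sec:boundary}

In this section $\Omega$ is a domain of finite perimeter.

\subsection{Local convergence}
We first identify the limit of functions of $T_{R\Omega}$ at a single boundary point.

\begin{lem}\label{lem:local}
Let $f\in C[0,1]$, $y\in\bd$ and $\nu=\nu(y)$. For every $z\in\Rdd$,
\[
\lim_{R\to\infty}\big(f(T_{R\Omega})\star\check S\big)(Ry+z)=\int_\R f\big(G_\nu(s+z\cdot\nu)\big)\,d\mu_\nu(s).
\]
\end{lem}
\begin{proof}
Let $E_R=R(\Omega-y)$ and $H=H_\nu$. By \eqref{eq:cov}, the expression under the limit equals $\tr(f(T_{E_R})\alpha_z(S))$. For any Borel set $F$ we have $\|T_F\psi\|^2\leq\langle T_F\psi,\psi\rangle=\int_FQ_S(\psi)$, and $Q_S(\psi)$ is integrable. So \eqref{eq:degiorgi} shows that $T_{E_R}-T_H=T_{E_R\setminus H}-T_{H\setminus E_R}\to0$ strongly. By polynomial approximation $f(T_{E_R})\to f(T_H)$ strongly, and these operators are uniformly bounded. The limit is therefore $\tr(f(T_H)\alpha_z(S))$, which we evaluate using lemma \ref{lem:marginal} and \eqref{eq:shift}.
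\end{proof}

\subsection{Integration over the boundary layer}
For a nonnegative $K\in L^1(\Rdd)$ define
\[
m_E^K(z)=\int_{\Rdd}K(w)\,|\chi_E(z)-\chi_E(z+w)|\,dw,\qquad m_E=m_E^{\tilde S}.
\]
Thus $m_E=1-\chi_E\ast\tilde S$ on $E$, and $m_E=\chi_E\ast\tilde S$ outside $E$. Taking $\phi=2\chi_\Omega-1$ in \eqref{eq:translation} gives
\begin{equation}\label{eq:mbound}
\|m_\Omega^K\|_{L^1}\leq|\partial\Omega|\int_{\Rdd}K(w)|w|\,dw .
\end{equation}
The following lemma is our main tool. For $u_R=m^K_{R\Omega}$ it is the familiar convergence of nonlocal perimeters \cite{Davila,BP}. We need it for every family dominated by $m^K_{R\Omega}$.

\begin{lem}\label{lem:layer}
Let $u_R$ be real Borel functions on $\Rdd$ and $U$ a Borel function on $\bd\times\R$. Assume that for $\sigma$-almost every $y$ we have $u_R(Ry+z)\to U(y,z\cdot\nu(y))$, locally in measure with respect to $z$.
\begin{enumerate}[(i)]
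\item If $|u_R|\leq m_{R\Omega}^K$ for large $R$, where $K\geq0$ and $\int K(w)(1+|w|)\,dw<\infty$, then
\[
\lim_{R\to\infty}R^{1-2d}\int_{\Rdd}u_R\,dz=\int_{\bd}\int_\R U(y,t)\,dt\,d\sigma(y).
\]
\item If $u_R\geq0$, then the lower limit of $R^{1-2d}\int u_R$ is at least the same double integral.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By adding a Gaussian to $K$ we may assume that $K>0$, so that $m^K_{R\Omega}>0$ everywhere. Put $\phi_R=(2\chi_{R\Omega}-1)u_R/m^K_{R\Omega}$. Then $|\phi_R|\leq1$ and
\[
u_R(z)=\int_{\Rdd}K(w)\big(\chi_{R\Omega}(z)-\chi_{R\Omega}(z+w)\big)\phi_R(z)\,dw .
\]
We integrate in $z$ and apply \eqref{eq:translation} to $R\Omega$, obtaining
\begin{equation}\label{eq:layer}
R^{1-2d}\int_{\Rdd}u_R\,dz=\int_{\bd}\int_0^1\int_{\Rdd}K(w)(w\cdot\nu)\,\phi_R(Ry-sw)\,dw\,ds\,d\sigma(y).
\end{equation}
Fix a point $y$ at which the assumption holds. By \eqref{eq:degiorgi}, $m^K_{R\Omega}(Ry+z)$ converges locally in measure to $m^K_{H_\nu}(z)=M(z\cdot\nu)$, where
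\[
M(t)=\int_{\{w\,:\,t\text{ lies between }0\text{ and }-w\cdot\nu\}}K(w)\,dw>0 .
\]
Hence $\phi_R(Ry+z)\to\phi(z\cdot\nu)$ locally in measure, with $\phi(t)=-\operatorname{sgn}(t)U(y,t)/M(t)$. The integrand in \eqref{eq:layer} is bounded by $K(w)|w|$, so we may pass to the limit. The two inner integrals become
\[
\int_{\Rdd}K(w)\int_{-w\cdot\nu}^0\phi(t)\,dt\,dw=\int_\R\frac{U(y,t)}{M(t)}\,M(t)\,dt=\int_\R U(y,t)\,dt .
\]

(ii) Let $K$ be a Gaussian. Apply (i) to $\min\{u_R,jm^K_{R\Omega}\}$ and let $j\to\infty$, using monotone convergence.
\end{proof}

\section{The eigenvalues of mixed-state localization operators}\label{sec:eigenvalues}

We keep a domain $\Omega$ of finite perimeter and write $n_R(\lambda)=\#\{k:\lambda_k^{R\Omega}>\lambda\}$. The results of the previous section give a trace formula at once.

\begin{prop}\label{prop:szego}
Let $S\in\Mop$, and let $f\in C[0,1]$ be real with $|f(t)|\leq C\min\{t,1-t\}$. Then
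\[
\lim_{R\to\infty}R^{1-2d}\,\tr f(T_{R\Omega})=\int_{\bd}\int_\R f(G_\nu(t))\,dt\,d\sigma .
\]
\end{prop}
\begin{proof}
Let $u_R=f(T_{R\Omega})\star\check S$, so that $\int u_R=\tr f(T_{R\Omega})$. The operators $\pm f(T_{R\Omega})$ are bounded above both by $CT_{R\Omega}$ and by $C(I-T_{R\Omega})$. Positivity and \eqref{eq:cov} give $|u_R|\leq Cm_{R\Omega}$. By lemma \ref{lem:local}, we may apply lemma \ref{lem:layer} with $K=C\tilde S$ and $U(y,t)=\int f(G_\nu(s+t))\,d\mu_\nu(s)$. Finally, $\int U(y,t)\,dt=\int f(G_\nu(t))\,dt$.
\end{proof}

The moment condition can be dropped for the counting function, because the eigenvalues are stable under approximation of $S$.

\begin{thm}\label{thm:weyl}
Let $S$ be any density operator and $0<\lambda<1$. All limit points of $R^{1-2d}(n_R(\lambda)-|R\Omega|)$ as $R\to\infty$ lie in $[b^-(\lambda),b^+(\lambda)]$. In particular, if $\lambda$ is regular, then
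\[
n_R(\lambda)=R^{2d}|\Omega|+R^{2d-1}b(\lambda)+o(R^{2d-1}).
\]
\end{thm}
\begin{proof}
Assume first that $S\in\Mop$. Let $g\in C[0,1]$ be equal to $0$ near $0$ and to $1$ near $1$, and apply proposition \ref{prop:szego} to $f(t)=g(t)-t$. We have $\int(G_\nu-\chi_{(-\infty,0)})\,dt=\E Y_\nu=\nu\cdot\E Z_S$, and this has integral zero over $\bd$. Hence
\[
R^{1-2d}\big(\tr\,g(T_{R\Omega})-|R\Omega|\big)\to\int_{\bd}\int_\R\big(g(G_\nu(t))-\chi_{(-\infty,0)}(t)\big)\,dt\,d\sigma .
\]
If $\chi_{(\lambda+\epsilon,1]}\leq g\leq\chi_{(\lambda,1]}$, then $\tr\,g(T_{R\Omega})\leq n_R(\lambda)$ and the inner integral is at least $q_\nu^-(\lambda+\epsilon)$. If $\chi_{[\lambda,1]}\leq g\leq\chi_{[\lambda-\epsilon,1]}$, then $\tr\,g(T_{R\Omega})\geq n_R(\lambda)$ and the inner integral is at most $q_\nu^+(\lambda-\epsilon)$. Letting $\epsilon\to0$ proves the claim.

For general $S$, choose $S'\in\Mop$ satisfying \eqref{eq:approx}. Then $n_R'(\lambda+\epsilon)\leq n_R(\lambda)\leq n_R'(\lambda-\epsilon)$, and
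\[
(q_\nu^-)'(\lambda+\epsilon)\geq q_\nu^-(\lambda+2\epsilon),\qquad(q_\nu^+)'(\lambda-\epsilon)\leq q_\nu^+(\lambda-2\epsilon).
\]
So the limit points lie in $[b^-(\lambda+2\epsilon),b^+(\lambda-2\epsilon)]$, and we let $\epsilon\to0$ again.
\end{proof}

\begin{rem}
For Schwartz windows and $C^2$ domains the last formula is \cite[Cor.~2.5]{Oldfield}. The form of the boundary coefficient, and the use of $\int\nu\,d\sigma=0$ to simplify it, are due to Oldfield.
\end{rem}

We can now locate the eigenvalue at which the sum defining $\rho^S_{R\Omega}$ stops.

\begin{lem}\label{lem:critical}
There is a unique $\lambda_*\in(0,1)$ with $b^-(\lambda_*)\leq0\leq b^+(\lambda_*)$, and $\lambda^{R\Omega}_{A_{R\Omega}}\to\lambda_*$ as $R\to\infty$.
\end{lem}
\begin{proof}
We claim that $b^-(\lambda)>0$ for small $\lambda$. Let $s(\nu)$ be the supremum of the support of $\mu_\nu$. By monotone convergence, $b^-(\lambda)\to\int s(\nu)\,d\sigma$ as $\lambda\downarrow0$. We may therefore assume that $s(\nu)<\infty$ almost everywhere on $\bd$. By lemma \ref{lem:marginal}, the convex cone $\{v:\E(v\cdot Z_S)_+<\infty\}$ then contains almost every normal. By lemma \ref{lem:translation} it lies in no closed half-space, so it is all of $\Rdd$. Thus $\E|Z_S|<\infty$. Since $\mu_\nu$ has no atoms, $s(\nu)>\E Y_\nu=\nu\cdot\E Z_S$, and integration over $\bd$ proves the claim. In the same way $b^+(\lambda)<0$ for $\lambda$ near $1$.

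Let $\lambda_*=\sup\{\lambda:b^-(\lambda)>0\}$. By \eqref{eq:quantiles} we have $b^-(\lambda)>0$ for $\lambda<\lambda_*$ and $b^+(\lambda)<0$ for $\lambda>\lambda_*$, and in the limit $b^-(\lambda_*)\leq0\leq b^+(\lambda_*)$. This proves existence and uniqueness. By theorem \ref{thm:weyl}, for large $R$ we have $n_R(\lambda)\geq A_{R\Omega}$ if $\lambda<\lambda_*$, and $n_R(\lambda)<A_{R\Omega}$ if $\lambda>\lambda_*$. The convergence follows.
\end{proof}

\section{Accumulated Cohen class distributions}\label{sec:accumulated}

For a domain $\Omega$, let $P_\Omega$ be the orthogonal projection onto the span of $h_1^\Omega,\dots,h_{A_\Omega}^\Omega$, so that $\rho^S_\Omega=P_\Omega\star\check S$. Put $\kappa_k=1-\lambda_k^\Omega$ for $k\leq A_\Omega$ and $\kappa_k=\lambda_k^\Omega$ for $k>A_\Omega$. We abbreviate $\err(\Omega)=\|\rho^S_\Omega-\chi_\Omega\|_{L^1}$ and $D(\Omega)=\tr(T_\Omega-T_\Omega^2)$. By \eqref{eq:duality} and \eqref{eq:cov},
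\begin{equation}\label{eq:D}
D(\Omega)=\int_\Omega\int_{\Rdd\setminus\Omega}\tilde S(z-z')\,dz'\,dz=\frac12\|m_\Omega\|_{L^1}.
\end{equation}
In the next lemma, the formula $\err(\Omega)=\sum\kappa_k$ and the inequalities in (ii) come from \cite{APR,LS}.

\begin{lem}\label{lem:error}
Let $\Omega$ be a domain and write $A=A_\Omega$, $\lambda_k=\lambda_k^\Omega$.
\begin{enumerate}[(i)]
\item We have
\[
\err(\Omega)=\sum_k\kappa_k=\max_{0\leq\lambda\leq1}\big\{2\,\tr f_\lambda(T_\Omega)+(1-2\lambda)(A-|\Omega|)\big\},
\]
and the maximum is attained at $\lambda=\lambda_A$.
\item $\err(\Omega)-D(\Omega)=\sum_k\kappa_k^2$, and $D(\Omega)\leq\err(\Omega)\leq1+2D(\Omega)$.
\item $\min\{\lambda_A,1-\lambda_A\}\,|\rho^S_\Omega-\chi_\Omega|\leq m_\Omega$ everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
We have $0\leq\rho^S_\Omega\leq1$ and $\int\rho^S_\Omega=A$, and \eqref{eq:duality} gives $\int_\Omega\rho^S_\Omega=\sum_{k\leq A}\lambda_k$. Hence
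\[
\err(\Omega)=|\Omega|+A-2\sum_{k\leq A}\lambda_k=\sum_k\kappa_k .
\]
Next, $\tr f_\lambda(T_\Omega)=(1-\lambda)|\Omega|-\sum_k(\lambda_k-\lambda)_+$. The last sum is at least $\sum_{k\leq A}\lambda_k-\lambda A$, with equality for $\lambda=\lambda_A$. This proves (i). Part (ii) follows from (i), since $\kappa_k-\lambda_k(1-\lambda_k)=\kappa_k^2$ and $f_\lambda(t)\leq t(1-t)$. For (iii), convolve the operator inequalities $\lambda_AP_\Omega\leq T_\Omega$ and $(1-\lambda_A)(I-P_\Omega)\leq I-T_\Omega$ with $\check S$. Use the first outside $\Omega$ and the second on $\Omega$.
\end{proof}

From part (ii), \eqref{eq:D} and \eqref{eq:mbound} we obtain
\begin{equation}\label{eq:upper}
\err(\Omega)\leq1+\|S\|_{\Mop}^2|\partial\Omega|\qquad\text{for }S\in\Mop .
\end{equation}
For other density operators we have the following substitute.

\begin{lem}\label{lem:count}
For every $S$ and $\epsilon>0$ there is $C_{S,\epsilon}$ such that $\#\{k:\kappa_k>\epsilon\}\leq C_{S,\epsilon}(1+|\partial\Omega|)$ for all domains of finite perimeter.
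\end{lem}
\begin{proof}
Choose $S'\in\Mop$ with $\|S-S'\|_\tco\leq\epsilon/2$. By \eqref{eq:approx}, $\kappa_k>\epsilon$ implies $\kappa_k'>\epsilon/2$. By \eqref{eq:upper}, $\sum_k\kappa_k'\leq1+\|S'\|^2_{\Mop}|\partial\Omega|$.
\end{proof}

\subsection{The exact rate of convergence}
We have all the ingredients for the main result.

\exactrate*
\begin{proof}
Suppose first that $S\in\Mop$ and that $\Omega$ has finite perimeter. Write $\Lambda(\lambda)=2\int L_\nu(\lambda)\,d\sigma$, which is positive and finite. Proposition \ref{prop:szego} gives $2R^{1-2d}\,\tr f_\lambda(T_{R\Omega})\to\Lambda(\lambda)$. By lemma \ref{lem:error}(i),
\[
\liminf_{R\to\infty}R^{1-2d}\err(R\Omega)\geq\Lambda(\lambda)\qquad\text{for every }\lambda\in(0,1).
\]
The same lemma gives $|\err(R\Omega)-2\,\tr f_{\lambda(R)}(T_{R\Omega})|\leq1$ for $\lambda(R)=\lambda_{A_{R\Omega}}^{R\Omega}$, and $\lambda(R)\to\lambda_*$ by lemma \ref{lem:critical}. The derivative of $f_\lambda(t)$ in $\lambda$ is $-t$ for $t<\lambda$ and $1-t$ for $t>\lambda$. Therefore
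\[
|f_\lambda(t)-f_{\lambda'}(t)|\leq c^{-1}|\lambda-\lambda'|\,t(1-t)\qquad\text{for }\lambda,\lambda'\in[c,1-c].
\]
Since $D(R\Omega)=O(R^{2d-1})$, replacing $\lambda(R)$ by $\lambda_*$ changes the trace by $o(R^{2d-1})$. Thus $R^{1-2d}\err(R\Omega)\to\Lambda(\lambda_*)$, and $\Lambda(\lambda_*)=\max\Lambda$.

Now let $S$ and $\Omega$ be arbitrary, and suppose that $R^{1-2d}\err(R\Omega)$ is bounded along some sequence $R\to\infty$. By lemma \ref{lem:error}(ii) and \eqref{eq:D},
\[
R^{1-2d}\err(R\Omega)\geq\frac12\int_{\Rdd}\tilde S(w)\,R\,\|\chi_\Omega(\cdot+w/R)-\chi_\Omega\|_{L^1}\,dw .
\]
Let $\mathcal V(w)\in[0,\infty]$ be the total variation of the distribution $w\cdot\nabla\chi_\Omega$. The difference quotients converge to this distribution, so Fatou's lemma gives $\int\tilde S\,\mathcal V<\infty$. Then $\mathcal V$ is finite on a set of positive measure, hence on a basis, and $\Omega$ has finite perimeter. It follows that $\mathcal V(w)=\int|w\cdot\nu|\,d\sigma$ is a norm, so $S\in\Mop$. In all other cases the limit is therefore $\infty$.

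Finally, let $\Omega$ have finite perimeter and $S\notin\Mop$. By lemmas \ref{lem:error} and \ref{lem:count}, for every $\epsilon>0$,
\[
0\leq\err(R\Omega)-D(R\Omega)=\sum_k\kappa_k^2\leq\epsilon\,\err(R\Omega)+O(R^{2d-1}).
\]
We have just shown that $R^{2d-1}=o(\err(R\Omega))$. Hence $D(R\Omega)/\err(R\Omega)\to1$, which by \eqref{eq:D} is the last assertion.
\end{proof}

\subsection{The profile across the boundary}
Since the threshold converges, $P_{R\Omega}$ can be enclosed between two fixed functions of $T_{R\Omega}$. This gives the second theorem.

\boundaryprofile*
\begin{proof}
Choose continuous functions $g_\pm$ with
\[
\chi_{(\lambda_*+2\epsilon,1]}\leq g_-\leq\chi_{(\lambda_*+\epsilon,1]},\qquad\chi_{[\lambda_*-\epsilon,1]}\leq g_+\leq\chi_{[\lambda_*-2\epsilon,1]} .
\]
By lemma \ref{lem:critical}, $g_-(T_{R\Omega})\leq P_{R\Omega}\leq g_+(T_{R\Omega})$ for large $R$. We convolve with $\check S$ and apply lemma \ref{lem:local}. The limit points of $\rho^S_{R\Omega}(Ry+z)$ then lie between
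\[
1-G_\nu\big(q_\nu^-(\lambda_*+2\epsilon)-z\cdot\nu\big)\qquad\text{and}\qquad1-G_\nu\big(q_\nu^+(\lambda_*-2\epsilon)-z\cdot\nu\big).
\]
Letting $\epsilon\to0$ proves the first assertion.

Assume that $\lambda_*$ is regular, and put $\Delta_R=|\rho^S_{R\Omega}-\chi_{R\Omega}|$. Define $W_\nu=1-G_\nu$ on $(-\infty,q_\nu)$ and $W_\nu=G_\nu$ on $[q_\nu,\infty)$. By the first assertion and \eqref{eq:degiorgi}, for almost every $y$,
\[
\Delta_R(Ry+z)\to W_\nu(q_\nu-z\cdot\nu)\quad\text{locally in measure.}
\]
By lemmas \ref{lem:critical} and \ref{lem:error}(iii), there is a constant $C$ with $\Delta_R\leq Cm_{R\Omega}$ for large $R$. Let $\tau(r)=\int_{|w|>r}\tilde S(w)\,dw$.

Consider the $L^p$-norm. If $\iint W_\nu^p\,dt\,d\sigma=\infty$, the claim follows from lemma \ref{lem:layer}(ii). Otherwise $\int_0^\infty\Prob(|Y_{\nu_j}|>r)^p\,dr<\infty$ for some basis of normals $\nu_1,\dots,\nu_{2d}$. Lemma \ref{lem:marginal} gives $\tau(r)\leq2\sum_j\Prob(|Y_{\nu_j}|>cr)$ for some $c>0$, so $\int_0^\infty\tau^p\,dr<\infty$. Put $K(w)=p\,\tilde S(w)\tau(|w|)^{p-1}$. Under the probability measure $\tilde S(w)\,dw$, the function $\tau(|w|)$ is uniformly distributed on $[0,1]$. Hence
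\[
\int_FK\geq\Big(\int_F\tilde S\Big)^p\quad\text{for every Borel set }F,\qquad\int_{|w|>r}K=\tau(r)^p .
\]
The first relation gives $(m_{R\Omega})^p\leq m^K_{R\Omega}$, and the second gives $\int K(w)|w|\,dw=\int_0^\infty\tau^p\,dr<\infty$. So lemma \ref{lem:layer}(i) applies to $u_R=\Delta_R^p$.

For the last assertion, choose $r$ with $\tau(r)\leq\delta/2C$ and let $K=\tilde S\chi_{B(0,r)}$. Where $\Delta_R>\delta$, we have $m^K_{R\Omega}\geq m_{R\Omega}-\tau(r)>\delta/2C$. So the characteristic function $u_R$ of $\{\Delta_R>\delta\}$ is bounded by a constant multiple of $m^K_{R\Omega}$. Since $\delta$ and $1-\delta$ are regular, $\{W_\nu=\delta\}$ is a null set for almost every $y$, and $u_R(Ry+\cdot)$ converges locally in measure. The set $\{W_\nu>\delta\}$ is the interval $(q_\nu^+(1-\delta),q_\nu^-(\delta))$. Lemma \ref{lem:layer}(i) completes the proof.
\end{proof}

\begin{rem}
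By theorem \ref{thm:weyl}, the last limit is also the limit of $R^{1-2d}\#\{k:\delta<\lambda_k^{R\Omega}\leq1-\delta\}$. To leading order, the volume of the set where the error exceeds $\delta$ thus equals the number of eigenvalues in the plunge region.
\end{rem}

\section{Sharp bounds for accumulated Cohen's class distributions}\label{sec:sharp}

\subsection{The non-asymptotic bounds}
Theorem \ref{thm:rate} allows us to test \eqref{eq:upper} on examples without computing any eigenfunctions.

\nonasymptotic*
\begin{proof}
The first inequality is \eqref{eq:upper}. If it held with a factor $c$ in the last term and some additive constant, dilation would give $C(S,\Omega)\leq c\|S\|^2_{\Mop}|\partial\Omega|$. Let $g$ be a smooth even function of norm one, supported in the unit ball of $\Rd$. Denote the standard basis vectors by $\mathbf e_j$. For $r>1$ put
\[
\varphi=2^{-1/2}\big(g(\cdot-r\mathbf e_1)+g(\cdot+r\mathbf e_1)\big),\qquad S=\varphi\otimes\varphi .
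\]
Then $|\varphi|^2$ is the average of two translates of $|g|^2$, and $|\hat\varphi|^2\leq2|\hat g|^2$. By lemma \ref{lem:marginal},
\[
\|S\|^2_{\Mop}\leq\sum_{j=1}^{2d}\E|Y_{\mathbf e_j}-Y_{\mathbf e_j}'|\leq r+C_g,
\]
where $Y'_{\mathbf e_j}$ is an independent copy of $Y_{\mathbf e_j}$. Since $Y_{\mathbf e_1}$ is symmetric, $2L_{\pm\mathbf e_1}(1/2)=\E|Y_{\mathbf e_1}|=r$. For $\Omega=[0,\epsilon]\times[0,1]^{2d-1}$, theorem \ref{thm:rate} therefore gives $C(S,\Omega)\geq2r$, while $|\partial\Omega|=2+(4d-2)\epsilon$. Letting $r\to\infty$ and $\epsilon\to0$ yields $c\geq1$.

For the last inequality, let $\Pi$ be the projection onto the span of those $h_k^\Omega$ with $\kappa_k>\delta/4$. Then $\pm(P_\Omega-T_\Omega)\leq\frac\delta4I+\Pi$. Choose $r$ with $\int_{|w|>r}\tilde S\leq\delta/4$ and let $K=\tilde S\chi_{B(0,r)}$. By \eqref{eq:cov},
\[
|\rho^S_\Omega-\chi_\Omega|\leq|(P_\Omega-T_\Omega)\star\check S|+m_\Omega\leq\frac\delta2+\Pi\star\check S+m_\Omega^K .
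\]
By Markov's inequality and \eqref{eq:mbound}, the measure in question is at most $\frac2\delta(\tr\,\Pi+r|\partial\Omega|)$. Lemma \ref{lem:count} bounds $\tr\,\Pi$.
\end{proof}

\subsection{An uncertainty principle for the marginals}
Let $\Phi$ be the standard normal distribution function and $\gamma(\lambda)=\Phi'(\Phi^{-1}(\lambda))$. Then $\gamma(0)=\gamma(1)=0$ and $\gamma''=-1/\gamma$. By \eqref{eq:L}, the Gaussian $S_0$ has $L_\nu=\gamma/(2\sqrt\pi)$ in every direction. A single marginal can be much narrower than this, but not the average over a rotation. In this subsection $\av{\cdot}$ denotes the mean over $\theta\in[0,2\pi]$.

\begin{prop}\label{prop:up}
Let $S\in\Mop$, let $\nu$ be a unit vector and $0<\lambda<1$. Then
\[
\av{L_{e^{i\theta}\nu}(\lambda)}\geq\frac{\gamma(\lambda)}{2\sqrt\pi}.
\]
If equality holds for some $\lambda$, then every $\mu_{e^{i\theta}\nu}$ is normal with variance $1/4\pi$.
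\end{prop}
\begin{proof}
We work with the operator $S^\nu$ and the densities $p(\theta,x)$ from section \ref{sec:rot}. Define $q=q(\theta,\lambda)$ by $\int_q^\infty p\,dx=\lambda$. By lemma \ref{lem:support}, $q$ is unique and continuous in $\lambda$ for almost every $\theta$. Put
\[
\ell(\theta,\lambda)=\int_q^\infty xp(\theta,x)\,dx,\qquad u(\lambda)=\av{\ell(\theta,\lambda)} .
\]
The mean of $p(\theta,\cdot)$ changes sign under $\theta\mapsto\theta+\pi$. So \eqref{eq:L} gives $u=2\sqrt\pi\av{L_{e^{i\theta}\nu}}$. It also shows that $u$ is continuous on $[0,1]$ with $u(0)=u(1)=0$, and that $u$ is positive and $C^1$ on $(0,1)$ with $u'=\av{q}$. We must prove $u\geq\gamma$. The main point is the inequality
\begin{equation}\label{eq:key}
\av{\big(q(\theta,a)-q(\theta,b)\big)^{1/2}}^2\geq\int_a^b\frac{d\lambda}{u(\lambda)}\qquad\text{for }0<a<b<1 .
\end{equation}

\emph{Step 1: a differential inequality.} In steps 1 and 2 we assume that the range of $S^\nu$ is the span of $\eta_0,\dots,\eta_m$. Then $c\sum_{k\leq m}\eta_k^2\leq p\leq\sum_{k\leq m}\eta_k^2$ for some $c>0$. The finite vector $\Psi=(e^{-i\theta\osc}\psi_j)_j$ is smooth and has Gaussian decay in $x$, together with all its derivatives. Hence $q$ and $r(\theta,\lambda)=p(\theta,q)$ are smooth and periodic in $\theta$. Moreover $r>0$, and $r\to0$ uniformly as $\lambda\to0$ or $\lambda\to1$.

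Subscripts now denote partial derivatives. We have $p=|\Psi|^2$, and we put $j=2\operatorname{Im}(\overline\Psi\cdot\Psi_x)$. The equation $i\Psi_\theta=\osc\Psi$ gives the conservation laws of Madelung \cite{Madelung},
\[
p_\theta=-j_x,\qquad j_\theta=-\big(4|\Psi_x|^2-p_{xx}\big)_x-xp .
\]
Differentiating $\int_q^\infty p\,dx=\lambda$ in $\theta$ gives $q_\theta=j/p$ at $x=q$. An integration by parts then gives $\ell_\theta=\int_q^\infty j\,dx$. Differentiating once more,
\[
\ell_{\theta\theta}+\ell=4|\Psi_x|^2-\frac{j^2}{p}-p_{xx}\qquad\text{at }x=q .
\]
By the Cauchy--Schwarz inequality, $4p|\Psi_x|^2\geq4|\overline\Psi\cdot\Psi_x|^2=p_x^2+j^2$. The right side is therefore at least $-p(\log p)_{xx}$. Since $q_\lambda=-1/r$, we have $r_\lambda=-(\log p)_x$ and $rr_{\lambda\lambda}=(\log p)_{xx}$ at $x=q$. Thus $\ell_{\theta\theta}+\ell\geq-r^2r_{\lambda\lambda}$. Averaging over a period, we get
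\begin{equation}\label{eq:stress}
u\geq-\av{r^2r_{\lambda\lambda}} .
\end{equation}

\emph{Step 2: the maximum principle.} Let $J(\lambda)=\av{r^3}^{1/3}$. Then
\[
J^2J'=\av{r^2r_\lambda},\qquad J^2J''+2J(J')^2=\av{r^2r_{\lambda\lambda}}+2\av{rr_\lambda^2} .
\]
The first identity and the Cauchy--Schwarz inequality give $J(J')^2\leq\av{rr_\lambda^2}$. The second identity and \eqref{eq:stress} then give $J^2J''\geq-u$. By Jensen's inequality we also have $-u''=\av{1/r}\geq1/J$. Hence
\[
(J-u)''\geq\frac{J-u}{J^2}\qquad\text{on }(0,1).
\]
The function $J-u$ tends to zero at both endpoints, and it cannot have a positive maximum. So $J\leq u$, and Jensen's inequality yields $\av{r^{-1/2}}\geq J^{-1/2}\geq u^{-1/2}$. Since $q(\theta,a)-q(\theta,b)=\int_a^br^{-1}\,d\lambda$, the Cauchy--Schwarz inequality gives
\[
\av{\big(q(\theta,a)-q(\theta,b)\big)^{1/2}}\Big(\int_a^b\frac{d\lambda}{u}\Big)^{1/2}\geq\int_a^b\av{r^{-1/2}}u^{-1/2}\,d\lambda\geq\int_a^b\frac{d\lambda}{u}.
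\]
This is \eqref{eq:key}.

\emph{Step 3: approximation.} For general $S^\nu$, let $\Pi_m$ be the projection onto the span of $\eta_0,\dots,\eta_m$. Put $S_m=c_m(\Pi_mS^\nu\Pi_m+2^{-m}\Pi_m)$, where $c_m\to1$ normalizes the trace. Steps 1 and 2 apply to $S_m$, and $S_m\to S^\nu$ in trace norm. So the tail functions $G(\theta,t)=\int_t^\infty p\,dx$ converge uniformly. The quantiles at $a$ and $b$ then converge boundedly for almost every $\theta$.

By \eqref{eq:p}, $\av{p}=\sum_ks_k\eta_k^2$, where $s_k$ are the diagonal entries of $S^\nu$ in the Hermite basis. For large $m$, the corresponding function for $S_m$ is bounded by $2\sum_k(s_k+2^{-k})\eta_k^2$. This bound has a finite first moment, because $S\in\Mop$. By dominated convergence, $\int\av{|G_m-G|}\,dt\to0$. Since $u(\lambda)=\int\av{f_\lambda(G)}\,dt$ and $f_\lambda$ is $1$-Lipschitz, $u_m\to u$ uniformly. Thus \eqref{eq:key} passes to the limit.

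\emph{Step 4: comparison with the Gaussian.} By \eqref{eq:key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:jensen}
u'(a)-u'(b)=\av{q(\theta,a)-q(\theta,b)}\geq\int_a^b\frac{d\lambda}{u}.
\end{equation}
As $\gamma''=-1/\gamma$, the function $w=u-\gamma$ satisfies
\[
w'(b)-w'(a)\leq\int_a^b\frac{w}{u\gamma}\,d\lambda\qquad\text{for }0<a<b<1 .
\]
If $w$ had a negative minimum at $a$, then $w'(a)=0$ and $w'(b)<0$ for all $b$ slightly larger than $a$, which is impossible. So $u\geq\gamma$.

Suppose that $w$ vanishes at an interior point. Then so does $w'$, and Gronwall's lemma gives $w=0$ on both sides of that point. Equality therefore holds in \eqref{eq:jensen}, and hence in the Cauchy--Schwarz inequality used there. It follows that for almost every $\theta$ we have $q(\theta,a)-q(\theta,b)=\gamma'(a)-\gamma'(b)$ for all rational $a<b$. This says that $p(\theta,\cdot)$ is a normal density of variance one. By weak continuity the same holds for every $\theta$.
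\end{proof}

\subsection{The optimal window}
The proposition gives the lower bound directly, and Heisenberg's inequality settles the case of equality.

\optimalwindow*
\begin{proof}
We may assume that $S\in\Mop$, since otherwise $C(S,\Omega)=\infty$. By theorem \ref{thm:rate}, rotation invariance and proposition \ref{prop:up},
\[
C(S,\Omega)\geq2\int_{\bd}\av{L_{e^{i\theta}\nu}(1/2)}d\sigma\geq\frac{\gamma(1/2)}{\sqrt\pi}|\partial\Omega|=\frac{|\partial\Omega|}{\pi\sqrt2}.
\]
If $S=\alpha_z(S_0)$, then $L_\nu=\gamma/(2\sqrt\pi)$ for all $\nu$. Since $\gamma$ is largest at $1/2$, equality holds.

Conversely, assume equality. By proposition \ref{prop:up}, $Y_\nu$ and $Y_{i\nu}$ have variance $1/4\pi$ for almost every normal $\nu$. These normals span $\Rdd$, so lemma \ref{lem:marginal} shows that $\E|Z_S|^2<\infty$ and that $\operatorname{Var}(Y_v)=\operatorname{Var}(v\cdot Z_S)-|v|^2/4\pi$ is a quadratic form in $v$. The quadratic form
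\[
\operatorname{Var}(Y_v)+\operatorname{Var}(Y_{iv})-\frac{|v|^2}{2\pi}
\]
is nonnegative by Heisenberg's inequality. It vanishes on a spanning set, hence identically. After a time-frequency shift we may assume that $\E Z_S=0$, and then $\sum_{j=1}^{2d}\E Y_{\mathbf e_j}^2=d/2\pi$. This is the lowest eigenvalue of the harmonic oscillator $\sum_jX_{\mathbf e_j}^2$. It is simple, with eigenfunction $\varphi_0$, so $S=S_0$.
\end{proof}

\section{Examples and other perspectives}

\subsection{Examples}
\subsubsection{The Gaussian window}
For $S=S_0$ we have $G_\nu(t)=\frac12\erfc(\sqrt{2\pi}\,t)$ and $\lambda_*=1/2$. Every domain of finite perimeter therefore satisfies
\[
C(S_0,\Omega)=\frac{|\partial\Omega|}{\pi\sqrt2},\qquad\rho^{S_0}_{R\Omega}(Ry+z)\to\frac12\erfc\big(\sqrt{2\pi}\,z\cdot\nu(y)\big)\quad\text{for }y\in\bd .
\]
For a disc, the second limit is the classical edge profile of the Ginibre ensemble \cite{FH}. Applying theorem \ref{thm:weyl} on a finite grid of levels, and using that the eigenvalues decrease, we also get
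\[
\sup_{k\geq1}\left|\lambda_k^{R\Omega}-\frac12\erfc\left(\sqrt{2\pi}\,\frac{k-R^{2d}|\Omega|}{R^{2d-1}|\partial\Omega|}\right)\right|\to0 .
\]
So the profile conjectured in \cite{Halvdansson} holds for all sets of finite perimeter and in all dimensions, with $|\partial\Omega|$ the measure of the reduced boundary. By \cite[Thm.~1.2]{CG}, no rate of convergence is possible in this class.

\subsubsection{Symmetric and non-symmetric domains}
If $\Omega=-\Omega$, then $b^+(\lambda)=-b^-(1-\lambda)$, so $\lambda_*=1/2$ for every $S$. For $S\in\Mop$ this gives
\[
C(S,\Omega)=\int_{\bd}\min_{t\in\R}\E|Y_\nu-t|\,d\sigma .
\]
In contrast, let $\Omega\subset\R^2$ be an equilateral triangle with outer normals $\nu_1,\nu_2,\nu_3$, and let $S=\frac13\sum_j\alpha_{r\nu_j}(S_0)$. The three marginals $\mu_{\nu_j}$ coincide. Each is a mixture of normal laws centred at $r$ and $-r/2$, with weights $1/3$ and $2/3$. Hence $\lambda_*=G_{\nu_1}(0)$, which tends to $1/3$ as $r\to\infty$. The limit of $\rho^S_{R\Omega}$ on the boundary is $1-\lambda_*$, which is then close to $2/3$.

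\subsubsection{The exponent in the weak-type bound}
For $S\in\Mop$, Markov's inequality and \eqref{eq:upper} bound the measure of $\{|\rho^S_\Omega-\chi_\Omega|>\delta\}$ by $\delta^{-1}(1+\|S\|^2_{\Mop}|\partial\Omega|)$. The power $\delta^{-1}$ is the best possible uniformly in $S$. To see this, let $\Omega$ be the unit ball and
\[
S=(1-\epsilon)S_0+\frac\epsilon2\big(\alpha_{\mathbf e_1/\epsilon}(S_0)+\alpha_{-\mathbf e_1/\epsilon}(S_0)\big).
\]
Then $\|S\|_{\Mop}$ stays bounded as $\epsilon\to0$, and the marginals are symmetric. For $\delta=\epsilon/8$ we have $q_\nu^-(\delta)\geq1/(2\epsilon)$ whenever $|\nu\cdot\mathbf e_1|\geq1/2$. So the last limit in theorem \ref{thm:profile} is at least $c_d/\delta$.

\subsubsection{A nonexample: the limit constant at finite scale}
One might hope that $\err(\Omega)\leq C(S,\Omega)+O(1)$ uniformly in $\Omega$. This is false already for $S=S_0$ and $d=1$. Let $\Omega$ consist of $2N$ disjoint discs of area $1/2$, so that $A_\Omega=N$ and $C(S_0,\Omega)=2N/\sqrt\pi$. The operator of one disc is compact and has largest eigenvalue $1-e^{-1/2}$ \cite{Daubechies}. Since $\pi(z)\to0$ weakly as $|z|\to\infty$, the eigenvalues of $T_\Omega$ approach those of the direct sum of $2N$ such operators when the discs move apart. Then $\err(\Omega)\to2Ne^{-1/2}$, and $e^{-1/2}>\pi^{-1/2}$.

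\subsection{Open questions}
If $\lambda_*$ is not regular, we obtain the exact $L^1$-asymptotics but only the enclosure of the profile in theorem \ref{thm:profile}. We have not decided whether the profile converges in that case. For sets of infinite perimeter, lemma \ref{lem:error} determines the error asymptotically only up to a factor of two. Finally, we do not know whether the Gaussian is the best window for balls of every finite radius, or whether the Gaussian and the ball together minimize $C(S,\Omega)$ among all density operators and all domains of a given measure.

\begin{thebibliography}{99}

\bibitem{AGR} L.~D. Abreu, K. Gr\"ochenig and J.~L. Romero, \emph{On accumulated spectrograms}, Trans. Amer. Math. Soc. 368 (2016), 3629--3649.

\bibitem{APR} L.~D. Abreu, J.~M. Pereira and J.~L. Romero, \emph{Sharp rates of convergence for accumulated spectrograms}, Inverse Problems 33 (2017), 115008.

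\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BP} J. Berendsen and V. Pagliari, \emph{On the asymptotic behaviour of nonlocal perimeters}, ESAIM Control Optim. Calc. Var. 25 (2019), 48.

\bibitem{CG} T. Camper and S. Guan, \emph{On uniform plunge profiles for time-frequency localization operators}, arXiv:2612.09514.

\bibitem{CE} L. Charles and B. Estienne, \emph{Entanglement entropy and Berezin--Toeplitz operators}, Comm. Math. Phys. 376 (2020), 521--554.

\bibitem{Daubechies} I. Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory 34 (1988), 605--612.

\bibitem{Davila} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations 15 (2002), 519--527.

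\bibitem{Folland} G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{FH} P.~J. Forrester and G. Honner, \emph{Exact statistical properties of the zeros of complex random polynomials}, J. Phys. A 32 (1999), 2961--2981.

\bibitem{Halvdansson} S. Halvdansson, \emph{Empirical plunge profiles of time-frequency localization operators}, arXiv:2502.11805.

\bibitem{LSconv} F. Luef and E. Skrettingland, \emph{Convolutions for localization operators}, J. Math. Pures Appl. 118 (2018), 288--316.

\bibitem{LS} F. Luef and E. Skrettingland, \emph{On accumulated Cohen's class distributions and mixed-state localization operators}, Constr. Approx. 52 (2020), 31--64; arXiv:1808.06419.

\bibitem{Madelung} E. Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. 40 (1927), 322--326.

\bibitem{MRSV} F. Marceca, J.~L. Romero, M. Speckbacher and L. Valentini, \emph{Spectral deviation of concentration operators on reproducing kernel Hilbert spaces}, arXiv:2603.10813.

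\bibitem{Nicola} F. Nicola et al., \emph{On the concentration of the ambiguity function on centered balls}, arXiv:2611.31326.

\bibitem{Oldfield} J.~P. Oldfield, \emph{Two-term Szeg\H{o} theorem for generalised anti-Wick operators}, J. Spectr. Theory 5 (2015), 751--781; arXiv:1404.2256.

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Werner} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. 25 (1984), 1404--1411.

\end{thebibliography}

\end{document}
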